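\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Sharp Edge-of-the-Wedge Theorem]
{A Sharp Edge-of-the-Wedge Theorem\\[8pt] for CR Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
Holomorphic functions on two opposite wedges in $\C^m$ which agree on the
edge continue to a full neighborhood of it. For CR functions on two opposite
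wedges in a hypersurface, this is sometimes true and sometimes false.
Eastwood and Graham \cite{eg1} proved it when the Levi form is indefinite and
the wedge has a Levi-null direction. Zaitsev and Zampieri \cite{zz} proved
it, in any codimension, under a weaker condition on the angles in which
complex lines meet the wedge. Here we find the condition on the leading terms
of the defining equations which is necessary and sufficient to force
extension. It applies in every codimension, at every point of finite type,
and to cones of any shape. Already for quadric hypersurfaces in $\C^4$ it is
strictly weaker than the angle condition.

Let $M\subset\C^m$ be a generic submanifold through $0$ of CR dimension $n$.
Let $\rho:M\to\R^n$ be a $C^1$ submersion with $\rho(0)=0$ for which
$E=\{\rho=0\}$ is maximally real. Let $\Gamma\subset\R^n$ be an open cone
which lies in no closed half-space. We call
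$$W=\{p\in M:\rho(p)\in\Gamma\}$$
a {\em wedge\/} with {\em edge\/} $E$, and say that it is {\em two-sided\/}
if $\Gamma=-\Gamma$. The wedges of \cite{eg1} are included, as are wedges
with generic edges of higher dimension (Remark~\ref{otherwedges}). We say
that $W$ has the {\em extension property\/} if for each neighborhood $V$ of
$0$ there is a neighborhood $V'$ of $0$ in $\C^m$ such that every function
continuous on $(W\cup E)\cap V$ and CR on $W\cap V$ agrees on $W\cap V'$ with
a holomorphic function on $V'$.

Divide the co\"ordinates into blocks
$$Z=X+iY=(Z_1,\dots,Z_K),\qquad Z_k\in\C^{n_k},$$
where $K\geq2$, $n_1=n$, and other blocks may be empty. Give $Z_k$ weight
$k$, and write $Z_1=z=x+iy$ and $Z_k=w_k=u_k+iv_k$ for $k\geq2$. We suppose
that $T_0E=\R^m$, that $d\rho(0)=dy$, and that
\begin{equation}\label{M}
M=\{v_k=\phi_k(z,u),\ 2\leq k\leq K\},\qquad \phi\in C^K,\quad d\phi(0)=0,
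\end{equation}
where the Taylor polynomial of $\phi_k$ of order $K$ consists of a weighted
homogeneous polynomial $P_k$ of weight $k$ and terms of higher weight. Then
$P_k$ involves only variables of weight less than $k$. The {\em model\/} of
$W$ is the wedge
$$W_0=\{y\in\Gamma,\ v_k=P_k(z,u),\ 2\leq k\leq K\}.$$

Any $C^2$ manifold has the form (\ref{M}) with $K=2$. A smooth manifold of
finite type also has this form in Bloom-Graham co\"ordinates
\cite[Chapter~IV]{ber}, the weights being its H\"ormander numbers. In either
case the normalizations of $E$ and $\rho$ are achieved by a linear
substitution $z\mapsto az+bw$ and a linear change of $\rho$ and $\Gamma$.

All integrals over the unit circle $\T$ will be with respect to normalized
arc length. Let $T$ be the Hilbert transform on $\T$. For real $\eta$ put
$S\eta=-T\eta+i\eta$; this is the boundary value of the holomorphic function
with imaginary part $\eta$ and value $i\int\eta$ at the origin. Given
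$\eta:\T\to\R^n$, define recursively
\begin{align*}
A_1(\eta)&=S\eta,& c_1(\eta)&=\textstyle\int\eta,\\
A_k(\eta)&=S\big(P_k(A(\eta))\big),& c_k(\eta)&=\textstyle\int P_k(A(\eta)).
\end{align*}
If $\eta$ takes values in $\Gb$, then $A(\eta)$ is an analytic disc attached
to $\overline{W_0}$ with center $ic(\eta)$. Call $\eta$
{\em $k$-admissible\/} if it is bounded and measurable, takes values in $\Gb$,
and satisfies $c_l(\eta)=0$ for all $l<k$. Consider the condition
\begin{itemize}
\item[$(C_k)$] for each non-zero $\xi\in\R^{n_k}$ there is a $k$-admissible
$\eta$ with $\xi\cdot c_k(\eta)<0$.
\end{itemize}
Note that $(C_1)$ is our standing assumption on $\Gamma$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $W_0$ has the extension property.
\item[(b)] Conditions $(C_2),\dots,(C_K)$ hold.
\item[(c)] Every wedge with model $W_0$ has the extension property.
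\end{enumerate}
\end{theorem}

When the condition fails with room to spare, higher order terms cannot
restore extension.

\begin{theorem}\label{strict}
Suppose that $(C_l)$ holds for $l<k$, and that there are $\xi\in\R^{n_k}$ and
$\mu>0$ such that
\begin{equation}\label{mu}
\xi\cdot c_k(\eta)\geq\mu\|\eta\|_{L^k}^k
\quad\mbox{for all $k$-admissible }\eta,
\end{equation}
where $2\leq k\leq K$ and $\xi\neq0$. Then every wedge $W$ with model $W_0$
carries near $0$ a CR function, continuous on $\overline W$, which extends
holomorphically to no neighborhood of $0$.
\end{theorem}

Sometimes the condition is automatic. Recall that a smooth hypersurface has
type $K$ at $0$ if it can be written as in (\ref{M}) with $n_K=1$ and $P_K(z)$
not pluriharmonic.

\begin{corollary}\label{odd}
At a point of odd type on a smooth hypersurface, every two-sided wedge has
the extension property.
\end{corollary}

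Theorems~\ref{main} and \ref{strict} leave undecided only those wedges, other
than the model itself, for which the first condition to fail does so without
(\ref{mu}). There the model need not determine the answer. For $K=2$ the
hypersurfaces $v=0$ and $v=y_1^3$ have the same models; no wedge in the first
has the extension property, while every two-sided wedge in the second does.

Suppose now that $K=2$. The Hermitian part $L$ of $P_2$ is the Levi form, and
$c_2(\eta)=\int L(S\eta)$ when $\int\eta=0$. Write $L_\xi=\xi\cdot L$, and
extend each real quadratic form $B$ on $\R^n$ to the Hermitian form
$B(z)=B(x)+B(y)$. In two cases $(C_2)$ reduces to linear algebra.

\begin{theorem}\label{levi}
Let $K=2$ and let $W$ be two-sided.
\begin{enumerate}
\item Suppose that $\Gamma$ is the round cone $\{|y'|<\delta|y_1|\}$, where
$y=(y_1,y')$. If each $L_\xi$, $\xi\neq0$, takes a negative value on the
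complex cone $\{|z'|\leq\delta|z_1|\}$, then $W$ has the extension property.
If some $L_\xi$ is positive at all non-zero points of that cone, then it
does not.
\item Suppose that $n\leq3$. Then $W$ has the extension property unless there
are $\xi\neq0$ and a real quadratic form $B$, non-negative on $\Gamma$, with
$L_\xi-B$ positive semi-definite. If $L_\xi-B$ can be made positive definite,
then $W$ does not have the extension property.
\end{enumerate}
In both cases the sufficient condition is also necessary when $W=W_0$.
\end{theorem}

For a hypersurface with indefinite Levi form, (1) identifies a critical
aperture
$$\delta_*=\min\{|z'|/|z_1|:z\in\C^n,\ z_1\neq0,\ L(z)=0\}.$$
Extension holds if $\delta>\delta_*$, because $L$ takes both signs near each
null vector. It fails if $\delta<\delta_*$. The main theorem of \cite{eg1} is
the case in which $\Gamma$ contains a real null vector.

The strongest earlier result of this kind known to us is that of Zaitsev and
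Zampieri \cite{zz}, for $M\in C^4$ and $E\in C^2$. For two opposite convex
cones $\pm\Gamma^+$, their hypothesis is that each $L_\xi$ is negative on a
complex line meeting $\R^n+i\overline{\Gamma^+}$ in a sector of angle greater
than $\pi/2$. They also show by an example that $\pi/2$ cannot be lowered.
Their hypothesis implies $(C_2)$, and for round cones it amounts to the
sufficient condition in (1). So what is new in (1) is the converse and the
lower regularity. For other cones their hypothesis is far from necessary, as
the next two examples show. Both are verified in \S\ref{examples}.

\begin{example}\label{triangle}
Let $a>0$ and
$$M=\{v=ay_3^2+x_1y_2-x_2y_1\}\subset\C^4,\qquad E=\R^4.$$
Let $\Gamma^+$ be the open convex cone spanned by the three vectors
$(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3,1)$, and let
$W^\pm=M\cap\{\pm y\in\Gamma^+\}$. Then $W^+\cup W^-$ has the extension
property if and only if $a<1$, whereas the angle condition requires
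$a<\sqrt3/2$. In the range $\sqrt3/2\leq a<1$, the polynomial hulls of bounded
parts of $W^+$ and of $W^-$ all lie in $\{v\geq x_1y_2-x_2y_1\}$. Thus
extension holds, but cannot be obtained as in \cite{eg1,zz}, by extending from
each side separately and then using the classical theorem.
\end{example}

\begin{example}\label{hilbert}
Let $\X$ be $\R^p$ with any norm $\|\cdot\|$, and let $\|\cdot\|_*$ be the dual
norm. Write $y=(y_0,y',y'')\in\R\times\R^p\times\R^p$, and for $a>0$ put
$$W=\{v=ay_0^2+x'\cdot y''-x''\cdot y',\ \ \|y'\|^2+\|y''\|_*^2<y_0^2\}.$$
Then $W$ has the extension property if and only if $a<\hbar(\X)$, the norm of
the Hilbert transform on $L^2(\T;\X)$. The angle condition requires $a<1$,
while $\hbar(\ell^1_p)\to\infty$ as $p\to\infty$. So any general criterion, even
for quadric hypersurfaces, must compute the norms of vector-valued Hilbert
transforms.
\end{example}

For extension we use discs whose boundaries cross the edge many times. They
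are built in the model by splicing together rapidly oscillating copies of
given discs, and are moved to $M$ by a fixed point argument. For the converse
we use Poletsky's disc envelopes to construct plurisubharmonic barriers.
Several of the tools are borrowed. The oscillation device occurs in \cite{bo}
and \cite{bs}. The duality between inequalities for the Hilbert transform and
plurisubharmonic minorants is familiar in harmonic analysis; see \cite{oy}.
The use of discs and Baouendi-Treves approximation for $C^1$ edges is due to
Rosay \cite{r}.

At points of higher type, sector conditions for extension and related
obstructions appear in \cite{bt2,fr,bz,bzz}. Microlocal results for wedges,
including a third order condition on the direction of the wedge, are given in
\cite{eg2}. These works and \cite{zz} also treat one-sided extension, which we
do not consider.

\section{Oscillating Discs}\label{discs}
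Fix an integer $k\geq2$. If $l\leq k$, H\"older's inequality gives
\begin{equation}\label{holder}
\|P_l(F)-P_l(G)\|_{k/l}\leq C\sum_{i<l}\|F_i-G_i\|_{k/i}
\end{equation}
for $F_i$ and $G_i$ in bounded subsets of $L^{k/i}$. By the theorem of
M.~Riesz, $S$ is bounded on $L^p$ for $1<p<\infty$. Hence the maps
$A_l:L^k\to L^{k/l}$ for $l<k$, and $c_l:L^k\to\R^{n_l}$ for $l\leq k$, are
Lipschitz on bounded sets. They are homogeneous of degree $l$.

\begin{lemma}\label{splice}
Let $I_0,\dots,I_J$ be disjoint arcs, and let $\eta_0,\dots,\eta_J$ be bounded
functions with $\|\eta_j\|_k\leq R$. Put
$\eta^N(\zeta)=\sum_j1_{I_j}(\zeta)\eta_j(\zeta^N)$. Then for $l\leq k$,
$$\limsup_{N\to\infty}\Big|c_l(\eta^N)-\sum_j|I_j|c_l(\eta_j)\Big|
\leq C\sum_j\sum_{i<l}|c_i(\eta_j)|,$$
where $C$ depends only on $P$, $k$, $R$, and $J$.
\end{lemma}
\begin{proof}
Put $F^N=\sum_j1_{I_j}A(\eta_j)(\zeta^N)$. Then $\Im F^N_1=\eta^N$, and
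$\Im F^N_l=P_l(F^N)$ for $l\geq2$. Since $\int_IG(\zeta^N)\to|I|\int G$ for
integrable $G$, we have
\begin{equation}\label{mean}
\int\Im F^N_l\longrightarrow\sum_j|I_j|c_l(\eta_j).
\end{equation}

Let $H^p_0$ be the subspace of the Hardy space consisting of functions which
vanish at the origin, where $1<p<\infty$. If $G\in H^p_0$, then the distance
in $L^p$ from $1_IG(\zeta^N)$ to $H^p_0$ tends to zero. To see this,
approximate $G$ by a polynomial without constant term and then $1_I$ by a
trigonometric polynomial. Now the bounded operator $G\mapsto S(\Im G)-G$
annihilates $H_0^p$. Taking $G=A_l(\eta_j)-ic_l(\eta_j)$, we obtain for $l<k$
$$\limsup_N\|S(\Im F^N_l)-F^N_l\|_{k/l}\leq C\sum_j|c_l(\eta_j)|.$$
Since $A_1(\eta^N)=S(\Im F_1^N)$, and
$$A_l(\eta^N)-S(\Im F^N_l)=S\big(P_l(A(\eta^N))-P_l(F^N)\big)$$
for $l\geq 2$, induction and (\ref{holder}) give
$$\limsup_N\|A_l(\eta^N)-F^N_l\|_{k/l}\leq C\sum_j\sum_{i\leq l}|c_i(\eta_j)|
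\qquad(l<k).$$
One more application of (\ref{holder}), together with (\ref{mean}), completes
the proof.
\end{proof}

We use this to steer the center of a disc in the weights below $k$, while
hardly disturbing it in weight $k$.

\begin{lemma}\label{family}
Suppose that $(C_l)$ holds for $l<k$. Given $R>0$ and $0<\theta<1$, there is
$r>0$ with the following property. Let $\eta_0$ be bounded and $\Gb$-valued,
with $\|\eta_0\|_k\leq R$ and $|c_l(\eta_0)|\leq r^k$ for $l<k$. Put
$$Q=\{t=(t_1,\dots,t_{k-1}):t_l\in\R^{n_l},\ |t_l|\leq r^{k-l}\}.$$
Then there is a family $\eta_t=\sum_j a_j(t)\psi_j$, $t\in Q$, such that
\begin{gather}
|c_l(\eta_t)-t_l|<r^{k-l}/4\qquad(l<k),\label{steer}\\
|c_k(\eta_t)-(1-\theta)c_k(\eta_0)|<\theta,\qquad
\big|\|\eta_t\|_k^k-(1-\theta)\|\eta_0\|_k^k\big|<\theta.\label{keep}
\end{gather}
Here the sum is finite and the $a_j\geq0$ are continuous. The $\psi_j$ are
smooth, have disjoint supports, and take values in a finite union of closed
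rays in $\Gamma\cup\{0\}$.
\end{lemma}
\begin{proof}
By $(C_l)$, for each $l<k$ there are finitely many $l$-admissible functions
$\eta_{lj}$ such that the vectors $c_l(\eta_{lj})$ generate $\R^{n_l}$ as a
convex cone. Choose disjoint arcs $I_0$ and $I_{lj}$ of positive length with
$|I_0|=1-\theta$. Expressing each of the vectors $\pm e_i$ in terms of the
generators, we find continuous functions $a_{lj}(t_l)\geq0$ with
$$\sum_j|I_{lj}|\,a_{lj}(t_l)^l\,c_l(\eta_{lj})=t_l,\qquad
a_{lj}(t_l)^l\leq C|t_l|.$$
Here and below, constants are independent of $r$ and $\eta_0$. Take $r$ so
small that $a_{lj}\leq1$ on $Q$. Then $c_i(a_{lj}\eta_{lj})$ vanishes for $i<l$
and is $O(r^{k-l})$ for $l\leq i\leq k$. Put
$$\eta^N_t=1_{I_0}\eta_0(\zeta^N)
+\sum_{l,j}a_{lj}(t_l)1_{I_{lj}}\eta_{lj}(\zeta^N).$$

We compute $c_l(\eta_t^N)$ by Lemma~\ref{splice}. In the main term, the pieces
of level $l$ contribute $t_l$, those of higher level contribute nothing, and
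those of lower level contribute $O(r^{k-l+1})$. The error term is also
$O(r^{k-l+1})$. Therefore
\begin{align*}
\limsup_N|c_l(\eta^N_t)-t_l|&\leq Cr^{k-l+1}\qquad(l<k),\\
\limsup_N|c_k(\eta^N_t)-(1-\theta)c_k(\eta_0)|&\leq Cr.
\end{align*}
Also $\lim_N\|\eta^N_t\|_k^k=(1-\theta)\|\eta_0\|_k^k+O(r)$. These statements are
uniform in $t$, because the maps $t\mapsto\eta^N_t\in L^k$ are equicontinuous.
So if $r$ is small and then $N$ is large, $\eta_t^N$ satisfies (\ref{steer})
and (\ref{keep}) on $Q$.

Finally, approximate each of the functions $1_{I_0}\eta_0(\zeta^N)$ and
$1_{I_{lj}}\eta_{lj}(\zeta^N)$ in $L^k$ by a step function on its own arc with
values in $\Gamma$, and multiply each step by a smooth cut-off function. The
strict inequalities persist on the compact set $Q$.
\end{proof}

\begin{lemma}\label{correct}
Suppose that $(C_l)$ holds for $l<k$, and that {\rm(\ref{mu})} holds for some
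$\xi$ and some real number $\mu$. Let $\eta_\nu$ be a bounded sequence of
$\Gb$-valued functions in $L^k$ with $c_l(\eta_\nu)\to0$ for $l<k$. Then
$$\liminf_\nu\big(\xi\cdot c_k(\eta_\nu)-\mu\|\eta_\nu\|_k^k\big)\geq0.$$
\end{lemma}
\begin{proof}
After truncation we may assume that each $\eta_\nu$ is bounded. Fix $\theta$.
For large $\nu$, Lemma~\ref{family} applies to $\eta_\nu$. By (\ref{steer}),
the map $t\mapsto t-(c_l(\eta_t))_{l<k}$ takes $Q$ into itself. Brouwer's
theorem thus provides a $k$-admissible $\eta_t$. From (\ref{mu}) and
(\ref{keep}),
$$(1-\theta)\big(\xi\cdot c_k(\eta_\nu)-\mu\|\eta_\nu\|_k^k\big)
\geq-(|\xi|+|\mu|)\theta.$$
Now let $\theta\to0$.
\end{proof}

In particular, (\ref{mu}) remains true for $\Gb$-valued $\eta\in L^k$ with
$c_l(\eta)=0$ for $l<k$. We may therefore use such unbounded functions to
verify $(C_k)$.

\section{Approximation and Hulls}\label{hulls}
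The functions $X=\Re Z$ and $\eta=\rho$ are $C^1$ co\"ordinates on $M$ near $0$.
In them $W=\{\eta\in\Gamma\}$ and
\begin{equation}\label{f}
y=\eta+f(X,\eta),\qquad f(0)=0,\quad df(0)=0.
\end{equation}
We write the corresponding point of $M$ as $Z(X,\eta)=X+i\Phi(X,\eta)$, so that
$\partial_X\Phi(0)=0$. The next lemma is the approximation theorem of
\cite{bt1}, adapted to wedges as in \cite{r,eg1}. We include the proof because
of the low regularity.

\begin{lemma}\label{approx}
For each neighborhood $V$ of $0$ there is $s>0$ with the following property.
If $h$ is continuous on $(W\cup E)\cap V$ and CR on $W\cap V$, then there is a
sequence of entire functions which converges to $h$ uniformly on
$$\Sigma_{\mathcal C}=\{Z(X,\eta):|X|\leq s,\ |\eta|\leq s,\ \eta\in\mathcal C\}$$
for every closed cone $\mathcal C\subset\Gamma\cup\{0\}$.
\end{lemma}
\begin{proof}
Choose $R$ so that $Z(X,\eta)\in V$ and $\|\partial_X\Phi\|\leq1/2$ for
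$|X|,|\eta|\leq R$. Let $\chi(X)$ be smooth, supported in $|X|<R$, and equal to
$1$ for $|X|\leq R/2$. Write $[Z]^2$ for the sum of the squares of the $m$
co\"ordinates and $dZ$ for the product of their differentials. For
$\eta\in\Gamma\cup\{0\}$ put
$$G_\lambda(Z^0,\eta)=(\lambda/\pi)^{m/2}
\int_{Z(\cdot,\eta)}e^{-\lambda[Z^0-Z]^2}\chi h\,dZ.$$
Let $Z^0=Z(X^0,\eta)\in\Sigma_{\mathcal C}$, where $s\leq R/4$, and substitute
$X=X^0+\sigma/\sqrt\lambda$. The integrand is then dominated by a multiple of
$e^{-3|\sigma|^2/4}$, and $\int e^{-[A\sigma]^2}\det A\,d\sigma=\pi^{m/2}$ for
$A=\partial_XZ(X^0,\eta)$. Hence $G_\lambda(Z^0,\eta)\to h(Z^0)$, uniformly on
$\Sigma_{\mathcal C}$.

The continuous form $h\,dZ$ is weakly closed on $W\cap V$. By mollification it
is locally a uniform limit of closed $C^1$ forms, so Stokes' theorem applies to
it on $C^1$ chains. Use the chain $(X,\tau)\mapsto Z(X,\tau\eta)$,
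$\epsilon\leq\tau\leq1$, and let $\epsilon\to0$. We find that
$G_\lambda(Z^0,\eta)-G_\lambda(Z^0,0)$ is, up to sign, the integral over this
chain of
$$(\lambda/\pi)^{m/2}e^{-\lambda[Z^0-Z]^2}h\,d\chi\wedge dZ.$$
On the support of $d\chi$ we have $|X-X^0|\geq R/4$. If $s$ is small, then
there
$$|\Phi(X^0,\eta)-\Phi(X,\tau\eta)|\leq\tfrac12|X-X^0|+Cs\leq\tfrac34|X-X^0|.$$
The difference therefore decays exponentially in $\lambda$, and the entire
functions $G_\lambda(\cdot,0)$ have the required property.
\end{proof}

\begin{lemma}\label{baire}
Let $V$ be a small ball about $0$ and let $\Sigma$ be the closure of $W\cap V$.
Suppose that $0$ is not interior to the polynomial hull $\widehat\Sigma$. Then
some uniform limit of polynomials on $\Sigma$ extends holomorphically to no
neighborhood of $0$. In particular, $W$ does not have the extension property.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the Banach space of uniform limits of polynomials on
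$\Sigma$. Let $\mathcal P_j$ consist of those elements which agree on
$\Sigma\cap\{|Z|<1/j\}$ with a holomorphic function on $\{|Z|<1/j\}$ bounded by
$j$. This set is convex, symmetric, and closed by Montel's theorem. If the
$\mathcal P_j$ exhaust $\mathcal P$, then by Baire's theorem one of them contains
a ball about $0$. Extensions are unique because $M$ is generic, so
$\sup_{|Z|<1/j}|q|\leq C\sup_\Sigma|q|$ for every polynomial $q$. Applying this
to the powers of $q$ shows that $\{|Z|<1/j\}\subset\widehat\Sigma$.
\end{proof}

We shall also use two standard facts. First, if $\Psi$ is plurisubharmonic on
$\C^m$ and $\Sigma$ is compact, then $\Psi\leq\sup_\Sigma\Psi$ on
$\widehat\Sigma$ \cite[Theorem~4.3.4]{h}. The second is Poletsky's theorem
\cite{p,bs}: if $H$ is a continuous real function on a complex vector space,
then its {\em envelope\/}
$$U(Z)=\inf\Big\{\int_\T H\circ F:
F\mbox{ holomorphic near the closed disc},\ F(0)=Z\Big\}$$
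is plurisubharmonic or identically $-\infty$. Clearly $U\leq H$.

\begin{remark}\label{otherwedges}
In a smooth frame for $J(TE)$ adapted to its axes, a two-sided wedge of
\cite{eg1} has the form $\{|\eta'|^2+\nu^2<\delta^2\eta_1^2\}$ near the edge, where
$\nu=O(|\eta|^2)$ is a smooth function on $M$. Replace $\eta_1$ by
$\eta_1(1-\kappa\nu^2/\delta^2\eta_1^2)^{1/2}$, where $\kappa(\eta)$ is a cut-off
function of degree zero, equal to $1$ near the closed cone and to $0$ near
$\eta_1=0$. This $C^1$ change makes the wedge $\{|\eta'|<\delta|\eta_1|\}$.

Suppose instead that $\rho:M\to\R^l$ defines a generic edge with $l<n$. Append
$n-l$ functions which cut out a maximally real submanifold of the edge, and
replace $\Gamma$ by $\Gamma\times\R^{n-l}$. This does not change $W$, so our
results apply.
\end{remark}

\section{Proof of Theorem~\ref{main}}
It is trivial that (c) implies (a). We show first that (b) implies (c).

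Apply Lemma~\ref{family} with $k=K+1$ and $\eta_0=0$. We obtain a family
$\eta_t$, $t\in Q\subset\R^m$, satisfying (\ref{steer}). It is continuous as a
map into the Sobolev space $W^{1,2}(\T)$, and all its values lie in one closed
cone $\mathcal C\subset\Gamma\cup\{0\}$.

Let $\delta_\epsilon$ be the dilation which multiplies $Z_l$ by $\epsilon^l$. By
Taylor's theorem, $\epsilon^{-l}\phi_l\circ\delta_\epsilon\to P_l$ in $C^1$ on
compact sets as $\epsilon\to0$. By (\ref{f}),
$\epsilon^{-1}f(\delta_\epsilon X,\epsilon\eta)\to0$ in the same sense. So the point
$Z=\delta_\epsilon^{-1}Z(\delta_\epsilon X,\epsilon\eta)$ of $\delta_\epsilon^{-1}M$ is
determined by the equations
\begin{equation}\label{scaled}
\Re Z=X,\qquad Y_1=\eta+g_{\epsilon,1}(X,\eta),\qquad
Y_l=P_l(Z)+g_{\epsilon,l}(X,\eta),
\end{equation}
where $g_\epsilon\to0$ in $C^1$ on compact sets.

Let $\mathcal B$ be the closed ball of radius $\tau\leq1$ in $W^{1,2}(\T;\R^m)$.
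For $e\in\mathcal B$, $t\in Q$, and $X^0\in\R^m$ with $|X^0|\leq\tau$, define an
analytic disc $F$ recursively by
$$F_1=X^0_1+S(\eta_t+e_1),\qquad F_l=X^0_l+S(P_l(F)+e_l).$$
Now $W^{1,2}(\T)$ is an algebra of continuous functions on which $S$ is bounded.
Hence $F=A(\eta_t)+O(\tau)$ in $W^{1,2}$, uniformly in the parameters. By
(\ref{steer}) we can fix $\tau$ so that always $t-\int\Im F\in\frac12Q$.

Given $X^0$ as above and $Y^0\in\frac12Q$, consider the map
$$(e,t)\longmapsto\Big(g_\epsilon(\Re F,\eta_t),\ t+Y^0-\int\Im F\Big).$$
By the chain rule it takes $\mathcal B\times Q$ into itself for all small
$\epsilon$, independently of $X^0$ and $Y^0$. In the uniform topology
$\mathcal B\times Q$ is compact and convex. The map is continuous in this
topology, because uniform convergence and $L^2$ convergence coincide on bounded
subsets of $W^{1,2}$. By Schauder's theorem it has a fixed point. The
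corresponding disc has center $X^0+iY^0$, and its boundary values satisfy
(\ref{scaled}) with $\eta=\eta_t$.

Given $V$, choose $s$ as in Lemma~\ref{approx}. For $\epsilon$ sufficiently
small, the discs $\delta_\epsilon F$ have their boundaries in
$\Sigma_{\mathcal C}$, and their centers fill a neighborhood of $0$. By the maximum
principle, the entire functions of Lemma~\ref{approx} converge uniformly on
this neighborhood. On a smaller neighborhood $V'$, independent of $h$, their
limit agrees with $h$ at every point of $W\cup E$. This proves (c).

For the converse we need a barrier. Fix $k$ with $2\leq k\leq K$, write
$Z'=(Z_1,\dots,Z_{k-1})$, and set
$$\Theta(Z')=\sum_{l<k}|Z_l|^{k/l},\qquad
D(Z')=\dist(y,\Gb)^k+\sum_{1<l<k}|v_l-P_l|^{k/l}.$$
Both are homogeneous of weight $k$, and $D$ vanishes on $\overline{W_0}$. By
\S\ref{discs} there is $C_0>0$ such that
$\int\Theta(A(\eta))\leq C_0\|\eta\|_k^k$ for all $\eta$.

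\begin{lemma}\label{barrier}
Suppose that $(C_l)$ holds for $l<k$ and that {\rm(\ref{mu})} holds with
$\mu\geq0$. For each real $\gamma<\mu/C_0$ there are a constant $b$ and a
plurisubharmonic function $U(Z')$ with
$$U(0)=0,\qquad U\leq\xi\cdot P_k-\gamma\Theta+bD.$$
\end{lemma}
\begin{proof}
By Poletsky's theorem it suffices to find $b$ such that the right-hand side has
non-negative mean over the boundary of each disc centered at $0$. Suppose that
there is none. By homogeneity there are then discs $F^\nu$ centered at $0$ with
$$\int\Theta(F^\nu)=1,\qquad
\int\xi\cdot P_k(F^\nu)+\nu\int D(F^\nu)<\gamma.$$
Since $|P_k|\leq C\Theta$, we have $\int D(F^\nu)\to0$.

Let $\eta_\nu$ be a measurable choice of a nearest point to $\Im F^\nu_1$ in
$\Gb$. Then $\|\eta_\nu-\Im F^\nu_1\|_k\to0$, and
$\|P_l(F^\nu)-\Im F_l^\nu\|_{k/l}\to0$ for $1<l<k$. Since
$F^\nu_l=S(\Im F^\nu_l)$, induction and (\ref{holder}) show that
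$$\|A_l(\eta_\nu)-F^\nu_l\|_{k/l}\to0\qquad(l<k).$$
Consequently $c_l(\eta_\nu)\to0$ for $l<k$, while
$$\xi\cdot c_k(\eta_\nu)\leq\gamma+o(1),\qquad C_0\|\eta_\nu\|_k^k\geq1-o(1).$$
This contradicts Lemma~\ref{correct}.
\end{proof}

Now suppose that (b) is false, and let $(C_k)$ be the first condition to fail.
Then (\ref{mu}) holds with $\mu=0$ for a unit vector $\xi$. For $\delta>0$, let
$p_\delta$ be the point with $w_k=-i\delta\xi$ and all other co\"ordinates zero.
Let $\Sigma$ be the closure of the intersection of $W_0$ with a ball about $0$
of radius at most $1$, so that $\Theta<k$ on $\Sigma$. Apply
Lemma~\ref{barrier} with $\gamma=-\delta/2k$. The plurisubharmonic function
$U(Z')-\xi\cdot v_k$ is at most $\delta/2$ on $\Sigma$ and equals $\delta$ at
$p_\delta$. Hence $p_\delta\notin\widehat\Sigma$ for every $\delta>0$. By
Lemma~\ref{baire}, (a) is false. This completes the proof of
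Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{odd}]
Only $(C_K)$ has to be checked. Since $\Gamma=-\Gamma$ and
$c_K(-\eta)=-c_K(\eta)$, it can fail only if $c_K$ vanishes on all $K$-admissible
functions. Suppose that it does. Choose $\sigma\in\Gamma$, and let $\eta_0$ equal
$\sigma$ on one half of the circle and $-\sigma$ on the other. For any bounded
$\eta$ of mean zero, $\eta_0+s\eta$ is $K$-admissible for small $s$. So the
polynomial $c_K(\eta_0+s\eta)$ in $s$ vanishes, as does its leading coefficient
$c_K(\eta)$.

Thus $P_K$ has mean zero over the boundary of every disc centered at $0$. The
envelopes $U_\pm$ of $\pm P_K$ therefore vanish at $0$. The plurisubharmonic
function $U_++U_-\leq0$ attains its maximum there, so it vanishes identically.
It follows that $U_\pm=\pm P_K$, and so $P_K$ is pluriharmonic, contrary to
assumption.
\end{proof}

\section{Proof of Theorem~\ref{strict}}
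We may take $|\xi|=1$. Choose $U$ as in Lemma~\ref{barrier} with $\gamma>0$. The
difficulty is that $U$ gives no control of the variables
$w''=u''+iv''=(w_k,\dots,w_K)$, on which $\phi$ may depend. Put
$$\beta=\frac k{k-1}\in(1,2],\qquad\Delta=\Theta+|u''|^\beta.$$
The following estimates hold on $\overline W$ near $0$.

First, $|Z'|\leq C\Theta^{1/k}$. Since $\phi\in C^2$ and $d\phi(0)=0$, setting
$u''=0$ changes $\phi$ by $O(|u''|(|Z'|+|u''|))$. By Young's inequality this is
at most $\epsilon\Theta+C_\epsilon|u''|^\beta$, for any given $\epsilon>0$. With $u''$
set to $0$, Taylor's theorem gives $\phi_l-P_l=o(\Theta^{l/k})$ for $l\leq k$, and
$\phi_l=O(\Theta)$ for $l\geq k$. Finally, (\ref{f}) gives
$\dist(y,\Gb)=o(|Z'|+|u''|)$. Combining these facts, we have
$$D=o(\Delta),\qquad|v''|=O(\Delta),\qquad
|v_k-P_k|\leq\tfrac14\gamma\Theta+C|u''|^\beta.$$
Therefore, for some constant $C_1$,
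\begin{equation}\label{almost}
U(Z')-\xi\cdot v_k\leq-\tfrac12\gamma\Theta+C_1|u''|^\beta.
\end{equation}

The function $k|\Im\omega|^\beta-|\omega|^\beta$ is subharmonic on $\C$, because its
distributional Laplacian is $\beta^2(|\Im\omega|^{\beta-2}-|\omega|^{\beta-2})\geq0$.
Let $G(w'')$ be its sum over the scalar co\"ordinates $\omega$ of $w''$. As
$1<\beta\leq2$, we have on $\overline W$
$$G\leq-|u''|^\beta+C|v''|^\beta=-|u''|^\beta+o(\Delta).$$
Together with (\ref{almost}), this shows that the plurisubharmonic function
$$\Psi=U(Z')-\xi\cdot v_k+(C_1+1)G(w'')$$
is non-positive on $\overline W$ near $0$. But $G\geq0$ where $u''=0$, so
$\Psi(p_\delta)\geq\delta$ for every $\delta>0$. Lemma~\ref{baire} now provides the
required function.

\section{Proof of Theorem~\ref{levi}}
By Theorems~\ref{main} and \ref{strict}, we have only to decide whether
$\int L_\xi(S\eta)$ takes a negative value, and whether it is bounded below by a
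positive multiple of $\int|S\eta|^2=2\int|\eta|^2$. By Lemma~\ref{correct} we may
let $\eta$ range over all $\Gb$-valued functions in $L^2$ of mean zero. For such
$\eta$ and any real quadratic form $B$, Parseval's identity gives
\begin{equation}\label{parseval}
\int B(S\eta)=2\int B(\eta).
\end{equation}
Our test functions come from the classical conformal maps onto radially slit
domains.

\begin{lemma}\label{star}
Suppose that finitely many rays from $0$ divide $\C$ into sectors, each of angle
less than $\pi/2$. Then there is a non-zero $g\in H^2_0$ whose boundary values
lie on these rays. If the set of rays is symmetric about $0$, then $g$ can be
taken to be odd.
\end{lemma}
\begin{proof}
Let the angles, in order, be $\gamma_1,\dots,\gamma_J$. Put $\zeta_j=e^{2\pi ij/J}$
and
$$g(\zeta)=e^{i\alpha}\zeta\prod_j(1-\overline{\zeta_j}\zeta)^{-\gamma_j/\pi}.$$
As $\sum\gamma_j=2\pi$, the argument of $g$ is constant on each arc between
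consecutive points $\zeta_j$, and it jumps by $\gamma_j$ at $\zeta_j$. So a suitable
$\alpha$ puts the boundary values on the given rays. Since $\gamma_j/\pi<1/2$, we
have $g\in H^2$. In the symmetric case $\gamma_{j+J/2}=\gamma_j$, so $g$ is odd.
\end{proof}

Consider first part (1), and let $B(y)=\delta^2y_1^2-|y'|^2$. It suffices to
prove that
\begin{equation}\label{inf}
\inf_{\|S\eta\|_2=1}\int L_\xi(S\eta)=\min\{L_\xi(z):|z|=1,\ B(z)\geq0\}.
\end{equation}
By the Toeplitz-Hausdorff theorem, $\{(B(z),L_\xi(z)):|z|=1\}$ is a compact
convex set. It therefore contains $(\int B(S\eta),\int L_\xi(S\eta))$ whenever
$\|S\eta\|_2=1$. The first entry is non-negative by (\ref{parseval}). This
proves that the left side of (\ref{inf}) is at least the right.

Conversely, suppose that $B(z)>0$. The function $B(\Im(e^{i\theta}z))$ has the
form $\frac12B(z)+b\cos(2\theta+\theta_0)$. It is positive outside at most two
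disjoint closed arcs, each of angle less than $\pi/2$. Lemma~\ref{star}
therefore provides $g$ with $\Im(gz)\in\Gamma$ almost everywhere on $\T$. For
$\eta=\Im(gz)$ we have $S\eta=gz$ and $\int L_\xi(S\eta)=L_\xi(z)\|g\|_2^2$. Such
vectors $z$ are dense in $\{B\geq0\}$, so (\ref{inf}) follows. The same
construction shows that, for any two-sided wedge, the angle condition of
\cite{zz} implies $(C_2)$.

For part (2), we claim that $\int L_\xi(S\eta)\geq0$ for all $\eta$ if and only if
$L_\xi\geq B$ for some real quadratic form $B$ which is non-negative on $\Gamma$.
The result follows by applying this claim to $L_\xi$ and to
$L_\xi-\epsilon|z|^2$. The existence of $B$ is sufficient by (\ref{parseval}). To
prove that it is necessary, write
$$L_\xi(z)=\tfrac12(\Lambda(x)+\Lambda(y))+\Omega(x,y),$$
with $\Lambda$ a real quadratic form and $\Omega$ a real skew form. Then
\begin{equation}\label{LO}
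\int L_\xi(S\eta)=\int\Lambda(\eta)+\int\Omega(-T\eta,\eta).
\end{equation}
If $\Omega=0$, testing with $\eta=\sigma\sin\theta$ for $\sigma\in\Gamma$ shows that
$B=\Lambda/2$ will do.

Otherwise, since $n\leq3$, we may choose real linear co\"ordinates in which
$\Omega(x,y)=x_1y_2-x_2y_1$. We remain free to make unimodular changes of
$(y_1,y_2)$. Put $\Pi y=y_1+iy_2$. If $\Pi\eta=g\in H^2_0$, then
$-T\eta_1=-\Im g$ and $-T\eta_2=\Re g$, so
\begin{equation}\label{Og}
\Omega(-T\eta,\eta)=-|g|^2.
\end{equation}
Consider the non-empty symmetric open set
$$\mathcal D=\Pi\{y\in\Gamma:\Lambda(y)<1\}\subset\C.$$

Suppose first that $\mathcal D$ lies in a closed ellipse of area $\pi$ centered at
$0$. We may take this to be the unit disc. By homogeneity,
$B=\frac12(\Lambda-|\Pi y|^2)$ is non-negative on $\Gamma$. Moreover
$$2(L_\xi-B)=(x_1+y_2)^2+(x_2-y_1)^2\geq0,$$
as required.

Suppose next that $\mathcal D$ lies in no such ellipse. By compactness, the same
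is true of some finite symmetric subset spanning the plane. The centered
ellipse of least area containing this subset may be taken to be a disc, of
radius greater than $1$. No two consecutive points of contact are more than
$\pi/2$ apart in argument. For otherwise, after a rotation, all points of
contact would satisfy $|y_2|<|y_1|$. Deforming $y_1^2+y_2^2$ to
$(1-s)y_1^2+y_2^2/(1-s)$ would then give an ellipse of the same area with the
subset in its interior, contradicting minimality.

Since $\mathcal D$ is open, we can therefore find a finite symmetric set of
vectors $\sigma\in\Gamma$ with $\Lambda(\sigma)<1<|\Pi\sigma|$, such that the rays
through the points $\Pi\sigma$ are distinct and satisfy the hypothesis of
Lemma~\ref{star}. Take $g$ odd, and put $\eta=|g|\sigma/|\Pi\sigma|$ wherever $g$
lies on the ray through $\Pi\sigma$. Then $\eta$ is odd, so it has mean zero.
Also $\Pi\eta=g$ and $\Lambda(\eta)<|g|^2$. By (\ref{LO}) and (\ref{Og}),
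$\int L_\xi(S\eta)<0$. This proves the claim and Theorem~\ref{levi}.

\section{The Examples}\label{examples}
Both examples are their own models. In each, $c_2$ takes a positive value on
$\eta=\sigma\sin\theta$ for $\sigma\in\Gamma$. So the extension property holds if and
only if $c_2$ also takes a negative value. The angle condition of \cite{zz}
requires in particular that $L(x+iy)<0$ for some $x,y\in\overline{\Gamma^+}$.

In Example~\ref{triangle} we have $\Lambda=ay_3^2$ and $\Omega=x_1y_2-x_2y_1$. If
$a\geq1$, the form $B=\frac12(ay_3^2-y_1^2-y_2^2)$ is non-negative on $\Gamma$ and
$L\geq B$, so extension fails. If $a<1$, the three generators of $\Gamma^+$ and
their negatives project under $\Pi$ to the six sixth roots of unity. The
construction above gives $c_2(\eta)=(a-1)\|g\|_2^2<0$, so extension holds. On
$\overline{\Gamma^+}$ we have $|\Omega(x,y)|\leq\frac{\sqrt3}2x_3y_3$, so the angle
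condition requires $a<\sqrt3/2$.

To locate the hull of $W^+$, write $\Pi y=\sum_j\ell_je^{2\pi ij/3}$ with real
$\ell_1,\ell_2,\ell_3$ of sum zero, and put
$$q=\tfrac{\sqrt3}2\sum_j(\ell_j-\min_i\ell_i)^2
=\tfrac{\sqrt3}2\Big(\sum_j\ell_j^2+3(\min_i\ell_i)^2\Big).$$
This function is convex, and in each of three sectors it is a positive
quadratic form in $(y_1,y_2)$ of determinant $1$. Hence
$\Psi=q(y)+\Omega(x,y)-v$ is plurisubharmonic. Now $q\leq\frac{\sqrt3}2y_3^2$ on
$\Gamma^+$, so $\Psi\leq0$ on $W^+$ when $a\geq\sqrt3/2$. The hull of any bounded
part of $W^+$ thus lies in $\{v\geq\Omega(x,y)\}$. The symmetry $z\mapsto-z$ gives
the same conclusion for $W^-$.

In Example~\ref{hilbert}, the skew-symmetry of $T$ gives
$$c_2(\eta)=a\int\eta_0^2-2\int T\eta'\cdot\eta''.$$
If $\eta$ takes values in $\Gb$, this is at least $(a-\hbar(\X))\int\eta_0^2$. So
extension fails for $a\geq\hbar(\X)$. If $a<\hbar(\X)$, choose bounded functions
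$\eta'$ and $\eta''$, of norm one in $L^2(\T;\X)$ and $L^2(\T;\X^*)$ respectively,
with $\int T\eta'\cdot\eta''>a$. Taking
$\eta_0=(\|\eta'\|^2+\|\eta''\|_*^2)^{1/2}$ makes the displayed expression negative.
To achieve mean zero, replace $\eta(\theta)$ by $\sqrt2\cos\theta\,\eta(3\theta)$,
which is still $\Gb$-valued. Its Hilbert transform is
$$\sqrt2\cos\theta\,(T\eta)(3\theta)+\sqrt2\sin\theta\int\eta,$$
so the expression is unchanged. Thus extension holds.

Here $|x'\cdot y''-x''\cdot y'|\leq x_0y_0$ on $\overline{\Gamma^+}$, where
$\Gamma^+=\Gamma\cap\{y_0>0\}$, so the angle condition requires $a<1$. That
$\hbar(\ell^1_p)\to\infty$ is the fact that $\ell^1$ is not a UMD space; see
\cite[Chapters 4 and 5]{hnvw}.

\end{document}
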